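\documentclass{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{mathpazo}

\let\geq=\geqslant
\let\leq=\leqslant
\let\ptl=\partial
\let\Sg=\Sigma
\let\sg=\sigma

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrn}{\mathbb{R}^{2n+1}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\hhn}{\mathbb{H}^n}
\newcommand{\escpr}[1]{\left< #1\right>}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The Delaunay classification in $\hhn$]
{A short proof of the Delaunay classification \\ in the Heisenberg group $\hhn$}
\author{Claude}
\date{Autonomous unpublished manuscript}


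\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of
M.~Ritor\'e and C.~Rosales which classifies the hypersurfaces of revolution
with constant mean curvature in the sub-Riemannian Heisenberg group $\hhn$.

For a suitable angle along the generating curve, the mean curvature is given
by the same formula as in Euclidean space. The triangle inequality then gives
the local convexity of the catenoid and nodoid profiles. A single monotone
quantity shows that catenoids lie in a slab when $n\geq 2$, and that nodoids
intersect themselves.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

Hypersurfaces of \emph{constant mean curvature} (CMC) in the \emph{Heisenberg
group} $\hhn\equiv\mathbb{C}^n\times\rr$ have received much attention during
the last two decades, because they arise as critical points of the
sub-Riemannian perimeter when the volume is prescribed. The basic examples are
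those invariant under the rotations about the $t$-axis $\{0\}\times\rr$.

The minimal surfaces of revolution in $\hh^1$ were found by S.~Pauls
\cite{pauls}. The classification in all dimensions is due to M.~Ritor\'e and
C.~Rosales \cite[Theorem~5.4]{rr}. They attached to the generating curve a
constant $E$, its \emph{energy}, and showed that the signs of $E$ and of the
mean curvature $H$ determine the shape of the hypersurface. One obtains
hyperplanes, catenoids, spheres, cylinders, unduloids and nodoids, as in the
Euclidean results of C.~Delaunay \cite{delaunay} and W.-Y.~Hsiang
\cite{hsiang}.

The proof in \cite{rr} derives a system of ordinary differential equations from
the second fundamental form, and follows its solutions from one turning point
to the next. Convexity is decided through the sign of a polynomial of degree
$6n$, with the help of Descartes' rule. The heights of catenoids and nodoids
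are written as improper integrals. To prove that a nodoid does not close up,
its height is transformed by contour integration on a hyperelliptic Riemann
surface.

Parts of the theorem have since been approached in other ways. J.-H.~Cheng,
H.-L.~Chiu, J.-F.~Hwang and P.~Yang \cite{cchy1}, \cite{cchy2} studied
\emph{umbilic} hypersurfaces, which include those of revolution when $n\geq 2$,
through the orbits of a planar system for two invariants $\alpha$ and $k$. The
works closest to ours are those of H.-L.~Chiu, S.-H.~Lai and H.-F.~Liu, who
parameterized the generating curve by \emph{horizontal arc-length}. For $n=1$
they obtained it in closed form \cite[Theorems~A and~B]{cll1}, and the
classification in $\hh^1$ can be read from their formulas. For arbitrary $n$
they represented it by quadratures \cite[Theorems~II and~III]{cll2}, and
derived a theorem of Alexandrov type. The assertions of \cite{rr} on convexity,
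slabs and self-intersections are not part of these representation theorems, and
would have to be extracted from the integrals. The original proof is the only
one we know of the whole statement for every $n$.

Our purpose is to prove the whole statement in an elementary way. We also use
the horizontal arc-length, and we write the velocity of the generating curve
$(x,t)$ as $(\sin\theta,x\cos\theta)$. In Section~\ref{sec:computation}, the
computation of one divergence gives
\[
2nH=(2n-1)\,\frac{\cos\theta}{x}-\dot\theta,
\]
which is also the formula for a hypersurface of revolution in Euclidean $\rrn$.
In Section~\ref{sec:main} we deduce the classification (Theorem~\ref{th:main})
from two observations. First, the curvature of the generating curve is a
positive multiple of $x\dot\theta-\sin^2\theta\cos\theta$, and for $EH\leq 0$
the first term dominates by the triangle inequality. Second, the function
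\[
x\dot x+2nHt
\]
has derivative at least $1$. If $H=0$, this makes $x$ grow linearly and yields
the slab. If $EH\neq 0$, it forces the curve to gain height in each period,
which produces the self-intersections of the nodoids. In this way the second
fundamental form, Descartes' rule, the hyperelliptic integrals and the Riemann
surface are no longer needed. Apart from basic Riemannian geometry, we only use
existence, uniqueness and continuation for ordinary differential equations.

Finally, let us indicate which ingredients come from earlier work. The energy
is the one in \cite{rr}, a counterpart of the flux of N.~Korevaar, R.~Kusner
and B.~Solomon \cite{kks}. Our equation \eqref{eq:f} is equivalent to the
quadratures in \cite{cll2}, where $\alpha$ and $k$ are, up to sign,
$x^{-1}\sin\theta$ and $x^{-1}\cos\theta$. Deducing periodicity from a closed
level curve is classical. The monotonicity formula \eqref{eq:monotone} is a
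real, pointwise version of the exact differential that is integrated on the
Riemann surface in \cite{rr}, and for $n=1$ it is implicit in the formulas of
\cite{cll1}. All that we need of these facts is proved below.

\section{Preliminaries}
\label{sec:preliminaries}

We keep the conventions of \cite{rr}. Points of $\hhn$ are written $[z,t]$,
with $z_k=x_k+iy_k$ for $k=1,\dots,n$. The left-invariant vector fields
\[
X_k=\frac{\ptl}{\ptl x_k}+y_k\,\frac{\ptl}{\ptl t},\qquad
Y_k=\frac{\ptl}{\ptl y_k}-x_k\,\frac{\ptl}{\ptl t},\qquad
T=\frac{\ptl}{\ptl t}
\]
are declared orthonormal. This defines a Riemannian metric
$\escpr{\cdot\,,\cdot}$, with Levi-Civita connection $D$. A vector is
\emph{horizontal} if it is orthogonal to $T$, and $U_H=U-\escpr{U,T}\,T$ is the
horizontal part of $U$. The frame above has determinant $\pm 1$, so the
Riemannian volume and divergence are the Euclidean ones of $\rrn$. The frame is
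invariant under vertical translations, so $T$ is a Killing field.

Let $\Sg$ be an immersed $C^2$ hypersurface with unit normal $N$. A point of
$\Sg$ is \emph{regular} if $N_H\neq 0$ there. At regular points we put
$\nu_H=N_H/|N_H|$, and the \emph{mean curvature} $H$ is given by
\[
-2nH=\divv_\Sg\nu_H,
\]
where the right side is the trace of $D\nu_H$ over the tangent space of $\Sg$.
The hypersurface is CMC if $H$ is constant on its regular set. We shall compute
$H$ by means of the following well-known fact.

\begin{lemma}
\label{lem:div}
If $\nu$ is a unit horizontal $C^1$ vector field which extends $\nu_H$ near a
regular point, then $-2nH=\divv\nu$ on $\Sg$.
\end{lemma}

\begin{proof}
We have $\divv\nu-\divv_\Sg\nu=\escpr{D_N\nu,N}$, and $N$ is a linear
combination of $\nu$ and $T$. So it suffices to see that $D_N\nu$ is orthogonal
to both. It is orthogonal to $\nu$ because $|\nu|=1$. As $T$ is a unit Killing
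field, $D_\nu T$ is orthogonal to $\nu$ and $T$, and therefore
$\escpr{D_N\nu,T}=-\escpr{\nu,D_NT}=\escpr{N,D_\nu T}=0$.
\end{proof}

\section{The mean curvature of a hypersurface of revolution}
\label{sec:computation}

From now on we write $x=|z|$ and $m=2n-1$. A regular $C^2$ curve $\gamma=(x,t)$
in the half-plane $\{x>0\}$ \emph{generates} the immersed hypersurface $\Sg$
formed by the points $[x\omega,t]$, with $\omega\in\mathbb{S}^{2n-1}$. We
parameterize $\gamma$ by its horizontal arc-length $\tau$, defined by
$d\tau^2=dx^2+x^{-2}dt^2$, and we denote $d/d\tau$ by a dot. Then there is a
$C^1$ function $\theta$, with values in $\rr/2\pi\mathbb{Z}$, such that
\begin{equation}
\label{eq:theta}
\dot x=\sin\theta,\qquad \dot t=x\cos\theta.
\end{equation}
We choose $N$ on the side of $\Sg$ towards which the vector $(-\dot t,\dot x)$
points.

\begin{lemma}
\label{lem:mc}
Every point of $\Sg$ is regular, and the mean curvature satisfies
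\begin{equation}
\label{eq:mc}
2nH=m\,\frac{\cos\theta}{x}-\dot\theta.
\end{equation}
\end{lemma}

\begin{proof}
The rotation field $V=\sum_k(x_k\,\ptl_{y_k}-y_k\,\ptl_{x_k})$ is divergence
free and annihilates all functions of $(x,t)$. Consider the orthonormal
horizontal fields
\[
R=\frac1x\sum_k(x_kX_k+y_kY_k)=\ptl_x,\qquad
W=\frac1x\sum_k(x_kY_k-y_kX_k)=\frac{V}{x}-x\,\ptl_t.
\]
Locally $\Sg$ is the zero set of a function $u(x,t)$ such that $(u_x,u_t)$ is a
positive multiple of $(-x\cos\theta,\sin\theta)$ along $\gamma$. The horizontal
part of the gradient of $u$ is $u_xR-xu_tW$, which does not vanish. Hence
\[
\nu_H=-\cos\theta\,R-\sin\theta\,W
=-\cos\theta\,\ptl_x+x\sin\theta\,\ptl_t-\frac{\sin\theta}{x}\,V.
\]
Extend $\theta$ locally to a $C^1$ function of $(x,t)$. By Lemma~\ref{lem:div}
and \eqref{eq:theta},
\[
-2nH=-x^{-m}\,\ptl_x(x^m\cos\theta)+\ptl_t(x\sin\theta)
=-m\,\frac{\cos\theta}{x}+\theta_x\,\dot x+\theta_t\,\dot t.\qedhere
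\]
\end{proof}

We also need the Euclidean curvature of $\gamma$. Let $s$ be the Euclidean
arc-length, and define the angle $\sg$ by $d\gamma/ds=(\sin\sg,\cos\sg)$. If
$\rho=ds/d\tau>0$, then \eqref{eq:theta} gives
\begin{equation}
\label{eq:sigma}
\sin\sg=\frac{\sin\theta}{\rho},\qquad
\cos\sg=\frac{x\cos\theta}{\rho},\qquad
\frac{d\sg}{ds}=\frac{K}{\rho^3},
\end{equation}
where
\begin{equation}
\label{eq:K}
K=\ddot x\,\dot t-\dot x\,\ddot t=x\dot\theta-\sin^2\theta\cos\theta.
\end{equation}
On an arc where $\dot t>0$, the curve is a graph $x(t)$ with
$d^2x/dt^2=K/\dot t^{\,3}$.

\begin{example}[Pansu spheres]
\label{ex:sphere}
For a constant $H>0$, the functions
\[
\theta=-H\tau,\qquad x=\frac{\cos(H\tau)}{H},\qquad
t=\frac{H\tau+\sin(H\tau)\cos(H\tau)}{2H^2},\qquad |H\tau|<\frac{\pi}{2},
\]
satisfy \eqref{eq:theta} and \eqref{eq:mc}. The closure $S_H$ of the generated
hypersurface is the union of the graphs $t=\pm h(|z|)$ over the ball
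$|z|\leq 1/H$, where
\[
h(x)=\frac{\arccos(Hx)+Hx\sqrt{1-H^2x^2}}{2H^2},\qquad
h'(x)=\frac{-Hx^2}{\sqrt{1-H^2x^2}}.
\]
The two graphs meet exactly along their common boundary, so $S_H$ is
homeomorphic to $\mathbb{S}^{2n}$. It is of class $C^2$ at its two points on
the axis, since $h'(x)/x$ and $h''(x)$ tend to $0$ as $x\to 0$. At these points
$N_H=0$.
\end{example}

\section{The classification theorem}
\label{sec:main}

Fix $H\in\rr$. The theorem in \cite{rr} concerns the solutions, with $x>0$, of
the system
\[
(*)_H\quad\left\{
\begin{aligned}
\frac{dx}{ds}&=\sin\sg,\qquad \frac{dt}{ds}=\cos\sg,
\\
\frac{d\sg}{ds}&=m\,\frac{\cos^3\sg}{x^3}+(m-1)\,\frac{\sin^2\sg\cos\sg}{x}
-2nH\,\frac{(x^2\sin^2\sg+\cos^2\sg)^{3/2}}{x^2},
\end{aligned}
\right.
\]
and their \emph{energy}
\[
E=\frac{x^{m}\cos\sg}{\sqrt{x^2\sin^2\sg+\cos^2\sg}}-Hx^{2n}.
\]
A solution is \emph{complete} if it cannot be extended within $\{x>0\}$. If a
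complete solution has limit points on the $t$-axis, we add them to the
hypersurface that it generates.

\begin{lemma}
\label{lem:system}
A curve $\gamma$ solves $(*)_H$ if and only if, in terms of $\tau$ and
$\theta$, it solves
\begin{equation}
\label{eq:system}
\dot x=\sin\theta,\qquad \dot t=x\cos\theta,\qquad
x\dot\theta=m\cos\theta-2nHx.
\end{equation}
This happens exactly when the generated hypersurface has constant mean
curvature $H$. In that case the energy equals $x^m\cos\theta-Hx^{2n}$ and is
constant along $\gamma$.
\end{lemma}

\begin{proof}
From \eqref{eq:sigma} we get $x^2\sin^2\sg+\cos^2\sg=x^2/\rho^2$. This gives
the expression for $E$, and turns the last equation of $(*)_H$, multiplied by
$\rho^3$, into
\[
K=m\cos^3\theta+(m-1)\sin^2\theta\cos\theta-2nHx.
\]
By \eqref{eq:K} this is the last equation of \eqref{eq:system}, which is
\eqref{eq:mc}. Finally,
\[
\dot E=x^{m-1}\sin\theta\,(m\cos\theta-x\dot\theta-2nHx)=0.\qedhere
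\]
\end{proof}

The next lemma contains the two observations mentioned in the introduction.

\begin{lemma}
\label{lem:properties}
Let $(x,t,\theta)$ be a complete solution of \eqref{eq:system} with energy $E$,
and put
\[
f(x)=Hx+Ex^{-m},\qquad x>0.
\]
Then
\begin{gather}
\label{eq:f}
\cos\theta=f(x),\qquad \dot\theta=-f'(x),
\\
\label{eq:monotone}
\frac{d}{d\tau}\,(x\dot x+2nHt)=1+(m-1)\cos^2\theta\geq 1.
\end{gather}
In addition:
\begin{itemize}
\item[(i)] If $EH\leq 0$ and $(H,E)\neq(0,0)$, then $K$ never vanishes and has
the sign of $\dot\theta$.
\item[(ii)] If $E\neq 0$, then the solution is defined for all $\tau\in\rr$.
\item[(iii)] If $\dot x(0)=t(0)=0$, then $x$ is even, while $t$ and $\theta$
are odd.
\end{itemize}
\end{lemma}

\begin{proof}
The first equality in \eqref{eq:f} is the conservation of energy. Inserting it
into \eqref{eq:system} we get $x\dot\theta=mEx^{-m}-Hx=-xf'(x)$. Formula
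\eqref{eq:monotone} follows from
\[
\frac{d}{d\tau}\,(x\sin\theta)=\sin^2\theta+\cos\theta\,(m\cos\theta-2nHx).
\]

(i) As $EH\leq 0$, we have
\[
|x\dot\theta|=|H|\,x+m\,|E|\,x^{-m}\geq|f(x)|=|\cos\theta|,
\]
and the left side is positive. Hence $|x\dot\theta|>\sin^2\theta\,|\cos\theta|$,
whether $\cos\theta$ vanishes or not. The claim follows from \eqref{eq:K}.

(ii) The inequality $|f(x)|\leq 1$ keeps $x$ away from $0$. Since
$|\dot x|\leq 1$ and $|\dot t|\leq x$, the solution stays in a compact subset
of $\{x>0\}$ while $\tau$ is bounded.

(iii) The triple $(x(-\tau),-t(-\tau),-\theta(-\tau))$ solves \eqref{eq:system}
with the same initial data, because $\theta(0)\in\{0,\pi\}$ and $\theta$ is
taken modulo $2\pi$.
\end{proof}

We can now prove \cite[Theorem~5.4]{rr}. Our statement spells out the meaning
of the catenoidal, unduloid and nodoid types, which in \cite{rr} are described
in the course of the proof.

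\begin{theorem}[Ritor\'e--Rosales]
\label{th:main}
The hypersurface $\Sg$ generated by a complete solution $\gamma$ of $(*)_H$ has
constant mean curvature $H$. Its shape depends on $H$ and on the energy $E$ as
follows, up to a vertical translation.
\begin{itemize}
\item[(i)] For $H=E=0$, the curve $\gamma$ is a half-line perpendicular to the
$t$-axis, and $\Sg$ is a hyperplane.
\item[(ii)] For $H=0$ and $E\neq 0$, $\Sg$ is embedded and of \emph{catenoidal
type}: $\gamma$ is the graph of an even, strictly convex function $x(t)$,
$|t|<t_\infty$, which tends to $+\infty$ at both ends. When $n\geq 2$ we have
$t_\infty<+\infty$, so that $\Sg$ lies in a slab.
\item[(iii)] For $H\neq 0$ and $E=0$, we have $\Sg=S_{|H|}$, which is compact
and homeomorphic to a sphere.
\item[(iv)] For $EH>0$, the curve $\gamma$ is the graph of a periodic function
$x(t)$, $t\in\rr$, and so $\Sg$ is embedded. Either $\Sg$ is a cylinder, or it
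is of \emph{unduloid type}: $x(t)$ is even, and over half a period it increases
from its minimum to its maximum, being first strictly convex and then strictly
concave.
\item[(v)] For $EH<0$, $\Sg$ is of \emph{nodoid type}: $\gamma$ is invariant
under a non-trivial vertical translation, it is locally strictly convex, and
its tangent makes one full turn in each period. Moreover, $\gamma$ crosses
itself transversally, so that $\Sg$ has self-intersections.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:system} the mean curvature is $H$, and we may work with
\eqref{eq:system}. We are free to add constants to $\tau$ and $t$. Reversing
the orientation of $\gamma$ replaces $(\theta,H,E)$ by $(\theta+\pi,-H,-E)$, so
it is enough to treat the cases below.

\smallskip\noindent $\bullet$ $H=0$, $E=0$. By \eqref{eq:f} we have
$\cos\theta\equiv 0$. Thus $t$ is constant and $\dot x=\pm 1$, which proves
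(i).

\smallskip\noindent $\bullet$ $H=0$, $E>0$. Formula \eqref{eq:monotone} says
that $d^2(x^2)/d\tau^2\geq 2$ on $\rr$. Hence $x$ attains a minimum $x_0>0$,
say at $\tau=0$ with $t(0)=0$, and
\[
x^2\geq x_0^2+\tau^2.
\]
By \eqref{eq:f} we have $\dot t=Ex^{2-2n}>0$ and $\dot\theta>0$. So $\gamma$ is
the graph of a function $x(t)$ which tends to $+\infty$ at both ends. It is
strictly convex and even by Lemma~\ref{lem:properties} (i) and (iii). For
$n\geq 2$,
\[
t_\infty=\int_0^{+\infty}Ex^{2-2n}\,d\tau\leq
\int_0^{+\infty}\frac{E\,d\tau}{(x_0^2+\tau^2)^{n-1}}<+\infty.
\]
This proves (ii).

\smallskip\noindent $\bullet$ $H>0$, $E=0$. Now \eqref{eq:f} reads
$\cos\theta=Hx$ and $\dot\theta=-H$. So $\gamma$ is the curve in
Example~\ref{ex:sphere}, and (iii) follows.

\smallskip\noindent $\bullet$ $H>0$, $E\neq 0$. If $E<0$, then $f'>0$ and $f$
increases from $-\infty$ to $+\infty$. If $E>0$, then $f$ is positive, strictly
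convex, and tends to $+\infty$ at both ends of $(0,+\infty)$. In both cases the
set $\{|f|\leq 1\}$, which contains all the values of $x$, is a compact
interval $[x_1,x_2]$. If $x_1=x_2$, then $E>0$, $x$ is constant,
$\theta\equiv 0$, and $\Sg$ is the cylinder of radius $m/(2nH)$.

Suppose that $x_1<x_2$. Then $|f|<1$ in the interior of the interval, while
$|f|=1$ and $f'\neq 0$ at its endpoints. The arcs $\theta=\pm\arccos f(x)$,
$x_1\leq x\leq x_2$, form a simple closed curve in
$(0,+\infty)\times\rr/2\pi\mathbb{Z}$, on which $\sin\theta$ and $f'(x)$ never
vanish together. So this curve is a regular level set of $\cos\theta-f(x)$, and
by \eqref{eq:f} the point $(x,\theta)$ runs around it with speed bounded away
from zero. We may therefore assume that, for some $L>0$,
\[
t(0)=0,\qquad x(0)=x_1,\qquad x(L)=x_2,\qquad \dot x>0\ \text{ on }(0,L).
\]
Since $\dot x(0)=\dot x(L)=0$, integration of \eqref{eq:monotone} over $[0,L]$
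yields
\begin{equation}
\label{eq:height}
2nH\,t(L)\geq L>0.
\end{equation}
By Lemma~\ref{lem:properties} (iii), $x$ is even, $t$ is odd, and $(x,\theta)$
takes the same value at $-L$ and $L$. Hence $(x,\theta)$ has period $2L$, and
\begin{equation}
\label{eq:period}
\gamma(\tau+2L)=\gamma(\tau)+(0,2\,t(L)),\qquad\tau\in\rr.
\end{equation}
It remains to distinguish the sign of $E$.

\smallskip\noindent (a) $E>0$. Here $\dot t=xf(x)>0$, so $\gamma$ is the graph
of an even periodic function $x(t)$ on $\rr$. By \eqref{eq:K} and \eqref{eq:f}
we can regard $K$ as a function of $x$, namely
\[
K=-xf'-f\,(1-f^2)=f^3-2Hx+(m-1)\,Ex^{-m}.
\]
Let $r\in(x_1,x_2)$ be the minimum point of $f$. The first expression shows
that $K>0$ at $x_1$ and $K<0$ on $[r,x_2]$. The second one shows that $K$ is
strictly decreasing on $[x_1,r]$. Thus $K$ has exactly one zero in $[x_1,x_2]$,
where it passes from positive to negative. This proves (iv).

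\smallskip\noindent (b) $E<0$. The curve is periodic by \eqref{eq:period}, and
locally strictly convex by Lemma~\ref{lem:properties} (i). On $[0,L]$ the angle
$\theta=\arccos f(x)$ decreases from $\pi$ to $0$. By \eqref{eq:sigma} so does
$\sg$, and by symmetry the tangent makes one full turn in a period.

We have $t(0)=0$ and $\dot t(0)=-x_1<0$, whereas $t(L)>0$ by \eqref{eq:height}.
So $t(\tau_0)=0$ for some $\tau_0\in(0,L)$, and then
$\gamma(-\tau_0)=\gamma(\tau_0)$. The function $\dot t=xf(x)$ has only one zero
in $(0,L)$, which lies in $(0,\tau_0)$ by Rolle's theorem. Therefore
$\dot x(\tau_0)$ and $\dot t(\tau_0)$ are both non-zero, and the vectors
$\dot\gamma(\pm\tau_0)=(\pm\dot x(\tau_0),\dot t(\tau_0))$ are linearly
independent. This proves (v).
\end{proof}

As in \cite{rr}, the theorem identifies the compact examples.

\begin{corollary}
\label{cor:compact}
Every compact, connected, embedded $C^2$ hypersurface of revolution in $\hhn$
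with constant mean curvature is a vertical translate of a sphere $S_H$.
\end{corollary}

\begin{proof}
A component of its profile in $\{x>0\}$ is traced by a bounded complete
solution of \eqref{eq:system}. By Theorem~\ref{th:main} only the solutions of
type (iii) are bounded. So the hypersurface contains a translate of some $S_H$,
which is open and closed in it.
\end{proof}

\begin{remark}
Lemma~\ref{lem:mc} explains why the Euclidean list reappears in $\hhn$. Given
$\gamma=(x,t)$, define $y$ by $dt=x\,dy$. The curve $(x,y)$ has unit tangent
$(\sin\theta,\cos\theta)$. It generates a hypersurface of Euclidean $\rrn$ whose
principal curvatures are $-\dot\theta$ and $x^{-1}\cos\theta$, the latter with
multiplicity $m$. By \eqref{eq:mc}, the two hypersurfaces have the same mean
curvature, constant or not. Thus, away from the axis and up to vertical
translations, $dt=x\,dy$ is a one-to-one correspondence between hypersurfaces
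of revolution in $\rrn$ and in $\hhn$ which preserves the mean curvature. It
takes the round sphere of radius $1/H$ to $S_H$. The Euclidean classification
itself has not been used in our proof.
\end{remark}

\begin{thebibliography}{CCHY2}

\bibitem[CCHY1]{cchy1}
J.-H.~Cheng, H.-L.~Chiu, J.-F.~Hwang and P.~Yang, \emph{Umbilicity and
characterization of Pansu spheres in the Heisenberg group}, J. Reine Angew.
Math. \textbf{738} (2018), 203--235.

\bibitem[CCHY2]{cchy2}
J.-H.~Cheng, H.-L.~Chiu, J.-F.~Hwang and P.~Yang, \emph{Umbilic hypersurfaces
of constant sigma-$k$ curvature in the Heisenberg group}, arXiv:1512.05859.

\bibitem[CLL1]{cll1}
H.-L.~Chiu, S.-H.~Lai and H.-F.~Liu, \emph{On invariants of constant $p$-mean
curvature surfaces in the Heisenberg group $H_1$}, SIGMA \textbf{21} (2025),
011, 25 pages.

\bibitem[CLL2]{cll2}
H.-L.~Chiu, S.-H.~Lai and H.-F.~Liu, \emph{The classification of rotationally
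symmetric hypersurfaces in the Heisenberg groups $H_n$}, arXiv:2509.04972.

\bibitem[D]{delaunay}
C.~Delaunay, \emph{Sur la surface de r\'evolution dont la courbure moyenne est
constante}, J. Math. Pures Appl. \textbf{6} (1841), 309--320.

\bibitem[H]{hsiang}
W.-Y.~Hsiang, \emph{Generalized rotational hypersurfaces of constant mean
curvature in the Euclidean spaces. I}, J. Differential Geom. \textbf{17}
(1982), 337--356.

\bibitem[KKS]{kks}
N.~Korevaar, R.~Kusner and B.~Solomon, \emph{The structure of complete embedded
surfaces with constant mean curvature}, J. Differential Geom. \textbf{30}
(1989), 465--503.

\bibitem[P]{pauls}
S.~Pauls, \emph{Minimal surfaces in the Heisenberg group}, Geom. Dedicata
\textbf{104} (2004), 201--231.

\bibitem[RR]{rr}
M.~Ritor\'e and C.~Rosales, \emph{Rotationally invariant hypersurfaces with
constant mean curvature in the Heisenberg group $\hhn$}, J. Geom. Anal.
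\textbf{16} (2006), 703--720, arXiv:math/0504439.

\end{thebibliography}

\end{document}
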